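\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{obs}[equation]{Observation}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Rel}{\mathrm{Rel}}

\title{A Sharp Converse to the Stability Theorem\\ for Reeb Graphs and Reeb Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Functions which are uniformly close have Reeb cosheaves which are close in the interleaving distance. For Reeb graphs, the converse is known to hold with a loss of a factor of~5, and this factor is optimal. We show that the loss does not accumulate. If two Reeb cosheaves are joined by a chain of interleavings of sizes $\e_1,\dots,\e_n$, then their universal distance is at most $\sum \e_i + 4\max \e_i$. The bound holds for arbitrary continuous maps into a normed space, and it is optimal for every sequence~$(\e_i)$. It follows that the length metric of the interleaving distance is exactly the universal distance, and that every 1-Lipschitz path of compact Reeb spaces comes from a 1-Lipschitz family of maps on a single domain. For finite Reeb graphs, the functional distortion and bottleneck distances have this same length metric.
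\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Purpose}

De Silva, Munch and Patel~\cite{dSMP} compare Reeb graphs by regarding them as cosheaves and interleaving the cosheaves. Their stability theorem says that the resulting distance satisfies $d_I(u,v) \le \|u-v\|_\infty$ for any two functions on a common domain. One would like to know exactly how much is lost in this inequality.

The loss is measured by the \emph{universal distance}~$d_U$, the infimum of $\|u-v\|_\infty$ over all pairs of functions having the given Reeb graphs. Bauer, Landi and M\'emoli~\cite{BLM} showed that $d_U \ne d_I$. Bauer, Bjerkevik and Fluhr~\cite{BBF} then proved, for Reeb graphs, that
\begin{equation}\label{eq:five}
d_I \le d_U \le 5\,d_I
\end{equation}
and that the constant~5 cannot be lowered. This is the strongest converse to the stability theorem that we know of. If one graph is changed into another in $n$ steps of interleaving size~$\e$, it gives the bound $d_U \le 5n\e$. The correct bound turns out to be $(n+4)\e$, so in the limit of small steps nothing is lost at all. Our aims are to:
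\begin{itemize}
\item find the optimal converse to the stability theorem along any chain of interleavings, for maps into any normed space and without tameness hypotheses;
\item identify $d_U$ as the length metric of $d_I$, and characterize the Lipschitz paths of compact Reeb spaces;
\item show that the other standard distances on Reeb graphs have the same length metric.
\end{itemize}

\medskip
{\bf Antecedents.}
Our main debt is to~\cite{BBF}. There, interleavings are treated as set-valued maps, and a common domain for two graphs is built as a union of `rectangles' in their product. We use both ideas. The new step is to use rectangles that originate at every intermediate stage of a chain. The use of maps with connected fibers, and of their fiber products, follows~\cite{BLM}. The interleaving distance for Reeb spaces is due to Munch and Wang~\cite{MW}. The model for converse stability results is Lesnick's theorem on persistence modules~\cite{Lesnick}.

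Carri\`ere and Oudot~\cite{CO17} asked whether the distances on Reeb graphs are intrinsic, and began the study of the associated length metrics~$\hat d$. They compared the bottleneck distance~$d_B$ with the functional distortion distance~$d_{FD}$ of~\cite{BGW}, obtaining $\hat d_{FD}/22 \le \hat d_B \le 2\hat d_{FD}$. Exact equalities have been proved in neighboring settings. For merge trees, $\hat d_I = d_I$ by Gasparovic et al.~\cite{GMOTWW}, $d_I=d_U$ by~\cite{BBF}, and $\hat d_B=\hat d_I$ by Beers and Grindstaff~\cite{BG}. For rectangle-decomposable persistence modules, $\hat d_I=d_B$ by Ali and Needham~\cite{AN}.

\subsection{Reeb cosheaves and two distances}

Fix a nonzero real normed space $(V,|\cdot|)$. Write $B(v,r)$ for the open ball, and $U^\e = \{u+v \mid u \in U,\ |v| \le \e\}$ for the $\e$-expansion of a set. A {\bf $V$-space} $X=(X,f)$ is a topological space with a continuous map $f: X \to V$. Its {\bf Reeb cosheaf} is the functor
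\[
\CC(X)(U) = \pi_0 f^{-1}(U),
\]
where $\pi_0$ is the set of path-components. We write $[x]_U$ for the path-component of~$x$ in $f^{-1}(U)$. The variable~$U$ may range over the convex open subsets of~$V$, as in~\cite{dSMP} when $V=\R$, or over all open subsets, as in~\cite{MW}. Our proofs apply to either choice.

An {\bf $\e$-interleaving} of $(X,f)$ and $(Y,g)$ consists of maps
\[
\phi_U : \pi_0 f^{-1}(U) \to \pi_0 g^{-1}(U^\e), \qquad
\psi_U : \pi_0 g^{-1}(U) \to \pi_0 f^{-1}(U^\e),
\]
natural in~$U$, such that $\psi_{U^\e}\phi_U$ and $\phi_{U^\e}\psi_U$ are the maps induced by $U \subseteq U^{2\e}$.

\begin{defn}
The {\bf interleaving distance} $d_I(X,Y)$ is the infimum of the $\e$ for which an $\e$-interleaving exists. The {\bf universal distance} is
\[
d_U(X,Y) = \inf \big\{ \|u-v\|_\infty \;\big|\; u,v : W \to V,\ \CC(W,u) \cong \CC(X),\ \CC(W,v) \cong \CC(Y) \big\},
\]
where $W$ is any topological space and $u,v$ are continuous. Either distance may be infinite.
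\end{defn}

In this notation the stability theorem of~\cite[\S4.1]{dSMP} reads $d_I \le d_U$.

Two classes of $V$-spaces will receive special attention. An {\bf $\R$-graph} is a nonempty finite graph with a real function that is strictly monotone on each edge. We use three facts from~\cite{dSMP}. The Reeb graph of a piecewise linear (PL) function on a compact polyhedron is an $\R$-graph. It has the same Reeb cosheaf as the function. Two $\R$-graphs at interleaving distance zero are isomorphic. Proposition~\ref{prop:graph} below shows that on connected $\R$-graphs our $d_U$ is the universal distance of~\cite{BLM}.

More generally, the {\bf Reeb space} of a map $u: W \to V$ on a compact Hausdorff space is the quotient of~$W$ by the connected components of the fibers, with its induced map to~$V$. By a {\bf compact Reeb space} we mean a nonempty, compact, Hausdorff, locally path-connected $V$-space whose fibers are totally disconnected. The Reeb space of any continuous map on a compact manifold or polyhedron is an example, by the monotone--light factorization theorem~\cite{Whyburn}.

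\subsection{Results}

\begin{thm}[converse stability]\label{thm:main}
Let $X_0,\dots,X_n$ be $V$-spaces with $d_I(X_{i-1},X_i) \le \e_i$ for $1 \le i \le n$. Then
\begin{equation}\label{eq:main}
d_U(X_0,X_n) \le \sum_{i=1}^n \e_i + 4 \max_{1\le i\le n} \e_i .
\end{equation}
For every~$V$ and every sequence $\e_1,\dots,\e_n \ge 0$, the right-hand side cannot be replaced by a smaller number, even if all the $X_i$ are connected finite graphs.
\end{thm}

The case $n=1$ extends~\eqref{eq:five} from Reeb graphs to all $V$-spaces, with a constant that does not depend on the dimension of~$V$.

A {\bf path} is a family $\gamma = (\gamma_t \mid 0 \le t \le 1)$ of $V$-spaces that is continuous with respect to~$d_I$. For a distance $d_*$, its length $\len_*(\gamma)$ is the supremum of $\sum d_*(\gamma_{t_{i-1}},\gamma_{t_i})$ over partitions of $[0,1]$. The length metric $\hat d_*$ is the infimum of the lengths of paths with given endpoints.

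\begin{thm}[isometry]\label{thm:length}
Every path satisfies $\len_I(\gamma) = \len_U(\gamma)$, and
\[
\hat d_I = d_U .
\]
For $\R$-graphs this remains true if only paths of $\R$-graphs are allowed, and a shortest path exists whenever the distance is finite.
\end{thm}

For one-parameter families, then, the stability theorem can be reversed exactly.

\begin{thm}[path lifting]\label{thm:lift}
Let $(X_t,f_t)$ be compact Reeb spaces indexed by an interval $J \subseteq \R$. The following are equivalent.
\begin{itemize}
\item[(i)] $d_I(X_s,X_t) \le |s-t|$ for all $s,t \in J$.
\item[(ii)] There exist a compact Hausdorff space~$W$ and continuous maps $u_t: W \to V$ such that $\|u_s-u_t\|_\infty \le |s-t|$ for all $s,t\in J$, and the Reeb space of each~$u_t$ is isomorphic to $(X_t,f_t)$.
\end{itemize}
\end{thm}

The last result also involves the functional contortion distance $d_{FC}$ of~\cite{BBF}. Our conventions for~$d_B$ are given in Section~\ref{sec:bottleneck}.

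\begin{thm}\label{thm:all}
A path of connected $\R$-graphs has the same length with respect to each of $d_B$, $d_I$, $d_{FD}$, $d_{FC}$ and~$d_U$. Hence, on connected $\R$-graphs,
\[
\hat d_B = \hat d_I = \hat d_{FD} = \hat d_{FC} = d_U .
\]
\end{thm}

The distances $d_I$, $d_{FD}$ and $d_{FC}$ are known to differ from~$d_U$ \cite{BLM,BBF}. So none of them is intrinsic, which answers the question of~\cite{CO17} for these distances.

\subsection{Road map}

Section~\ref{sec:relations} translates interleavings into relations between spaces. Section~\ref{sec:converse} proves Theorem~\ref{thm:main}; the key step is Lemma~\ref{lem:chain}. Section~\ref{sec:attain} shows that the infimum defining $d_U$ is attained for compact Reeb spaces and for $\R$-graphs. Section~\ref{sec:paths} proves the three theorems on paths.

\section{Relations}\label{sec:relations}

From now on, `connected' includes `nonempty'.

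Whenever we take the Reeb cosheaf of a $V$-space, we may and do assume that the space is locally path-connected. Indeed, the path-components of the open sets form a basis for a finer topology. This topology has the same paths as the original one, so it is locally path-connected and gives the same Reeb cosheaf. With this convention, each $[x]_U$ is open and is a connected component of $f^{-1}(U)$.

\subsection{Connective relations}

A relation from $X$ to~$Y$ is a subset $\Phi \subseteq X \times Y$. We write $\Phi(x)$ for its value at a point, $\Phi(C)$ for the image of a set, and $\Phi^{-1}$ for the reversed relation. Relations are composed in the same order as functions.

\begin{defn}
A relation~$\Phi$ is {\bf connective} if $\Phi(C)$ is connected for every connected set~$C$. A {\bf coupling} is a relation~$Z$ such that $Z$ and $Z^{-1}$ are both connective. The {\bf cost} of a relation from $(X,f)$ to $(Y,g)$ is
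\[
\cost(\Phi) = \sup \{ |f(x)-g(y)| \mid (x,y) \in \Phi \}.
\]
\end{defn}

Continuous maps are connective. Connective relations are closed under composition, as are couplings, and cost is subadditive under composition.

\begin{obs}\label{obs:enlarge}
If $Z$ contains a connective relation~$\Phi$ and every value $Z(x)$ is connected, then $Z$ is connective. Indeed, for connected~$C$, the set $Z(C)$ is a union of connected sets $Z(x)$, each of which meets the connected subset $\Phi(C)$.
\end{obs}

\subsection{Interleavings as relations}

The next definition is adapted from the description of interleavings of graphs in~\cite{BBF}.

\begin{defn}
An {\bf $\e$-pair} between $(X,f)$ and $(Y,g)$ consists of connective relations $\Phi$ from $X$ to~$Y$ and $\Psi$ from $Y$ to~$X$, each of cost at most~$\e$, such that:
\begin{itemize}
\item for each $x \in X$ there is a connected set $K(x) \supseteq \{x\} \cup \Psi\Phi(x)$ on which $|f - f(x)| \le 2\e$;
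\item for each $y \in Y$ there is a connected set $K(y) \supseteq \{y\} \cup \Phi\Psi(y)$ on which $|g - g(y)| \le 2\e$.
\end{itemize}
\end{defn}

\begin{lemma}\label{lem:pair}
(i) An $\e$-pair gives an $\e$-interleaving. (ii) An $\e$-interleaving gives an $(\e+\eta)$-pair for every $\eta>0$.
\end{lemma}

\begin{proof}
(i) If $C$ is a component of $f^{-1}(U)$, then $\Phi(C)$ is a connected subset of $g^{-1}(U^\e)$. Let $\phi_U(C)$ be the component containing it, and define $\psi_U$ likewise. These maps are natural. For $x \in C$, the component $\psi_{U^\e}\phi_U(C)$ contains $\Psi\Phi(x)$. Since $K(x) \subseteq f^{-1}(U^{2\e})$, that component is $[x]_{U^{2\e}}$. The other composite is treated in the same way.

(ii) Define
\[
\Phi(x) = \phi_{B}([x]_{B}) \subseteq Y, \qquad\text{where } B = B(f(x),\eta),
\]
and define $\Psi$ symmetrically. Both relations have connected values and cost at most $\e+\eta$.

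Let $B' = B(f(x),\eta/2)$. For any $x'$ in the open neighborhood $[x]_{B'}$ of~$x$, we have $B' \subseteq B(f(x'),\eta)$. By naturality, $\Phi(x')$ and $\Phi(x)$ both contain $\phi_{B'}([x]_{B'})$. So for $x$ in a connected set~$C$, the component of $\Phi(C)$ containing $\Phi(x)$ is a locally constant, hence constant, function of~$x$. Thus $\Phi$ is connective.

Now let $U = B(f(x),2\eta)$ and $y \in \Phi(x)$. Then $B(g(y),\eta) \subseteq U^\e$ and $[y]_{U^\e} = \phi_U([x]_U)$. By naturality,
\[
\Psi(y) \subseteq \psi_{U^\e}\phi_U([x]_U) = [x]_{U^{2\e}} .
\]
As $U^{2\e} = B(f(x),2\e+2\eta)$, we can take $K(x) = [x]_{U^{2\e}}$. The conditions with $X$ and~$Y$ exchanged follow by symmetry.
\end{proof}

\section{The converse stability theorem}\label{sec:converse}

\subsection{The chain principle}

We could turn each pair in a chain into a coupling and then compose the couplings, but this would incur an error at every step. Instead we construct a single coupling from the whole chain.

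\begin{lemma}[chain principle]\label{lem:chain}
Let $(X_i,f_i)$ be $V$-spaces for $0 \le i \le n$, and let $(\Phi_i,\Psi_i)$ be an $\e_i$-pair between $X_{i-1}$ and~$X_i$ for $1\le i\le n$. Write $\mu = \max \e_i$. Then there is a coupling of $X_0$ and~$X_n$ of cost at most $\sum \e_i + 4\mu$.
\end{lemma}

\begin{proof}
Consider the connective relations from $X_i$ to the left and right ends of the chain:
\[
L_i = \Psi_1 \Psi_2\cdots \Psi_i, \qquad R_i = \Phi_n \Phi_{n-1}\cdots \Phi_{i+1}.
\]
Here $L_0$ and $R_n$ are identities. Call a subset $C \subseteq X_i$ \emph{small} if it is connected and $f_i(C)$ has diameter at most~$4\mu$. Singletons are small, and so are the sets $K(w)$ supplied by the pairs. Define
\[
Z = \bigcup_{i=0}^n \;\; \bigcup_{C \subseteq X_i \text{ small}} L_i(C) \times R_i(C) \;\subseteq\; X_0 \times X_n .
\]

\medskip
{\it Step 1: Cost.}
If $(x,y) \in Z$, then $x \in L_i(w)$ and $y \in R_i(w')$ for two points $w,w'$ of a small subset of some~$X_i$. Therefore
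\[
|f_0(x)-f_n(y)| \le (\e_1+\dots+\e_i) + 4\mu + (\e_{i+1}+\dots+\e_n).
\]

\medskip
{\it Step 2: Connected values.}
Fix $x \in X_0$. Then $Z(x)$ is the union of the connected sets $R_i(C)$, taken over all~$i$ and all small $C \subseteq X_i$ with $x \in L_i(C)$. One of these sets is $R_0(x)$. Let $E$ be the component of $Z(x)$ containing it. We show by induction on~$i$ that all the sets $R_i(C)$ in the union lie in~$E$.

If $i=0$, then $x \in C$. So $R_0(C)$ contains $R_0(x)$ and lies in~$E$.

Let $i>0$. Since $x \in L_i(C) = L_{i-1}\Psi_i(C)$, there are points $w \in C$ and $w' \in \Psi_i(w)$ with $x \in L_{i-1}(w')$. The inductive hypothesis, applied to the small set $\{w'\}$, gives $R_{i-1}(w') \subseteq E$. Let $K \subseteq X_i$ be a small set containing $\{w\} \cup \Phi_i\Psi_i(w)$. Then $x \in L_i(w) \subseteq L_i(K)$, so $R_i(K)$ is a connected subset of $Z(x)$. It contains
\[
R_i\Phi_i(w') = R_{i-1}(w'),
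\]
so it lies in~$E$. Finally, $R_i(C)$ and $R_i(K)$ both contain the nonempty set $R_i(w)$. Hence $R_i(C) \subseteq E$. This completes the induction, and $Z(x)=E$ is connected.

\medskip
{\it Step 3: Coupling.}
Since $Z \supseteq R_0$, Observation~\ref{obs:enlarge} shows that $Z$ is connective. Reversing the chain exchanges the relations $L$ and~$R$ and replaces $Z$ by~$Z^{-1}$. So $Z^{-1}$ is connective too.
\end{proof}

\subsection{Couplings and common domains}

\begin{prop}\label{prop:coupling}
The distance $d_U(X,Y)$ is the infimum of the costs of couplings of $X$ and~$Y$.
\end{prop}

\begin{proof}
Let $Z$ be a coupling of $(X,f)$ and $(Y,g)$, and let $\eta>0$. Let $W \subseteq X \times Y$ be the union of all products $P \times Q$ that meet~$Z$, where $P,Q$ are connected open sets such that $f(P)$ and $g(Q)$ have diameter at most~$\eta$. Then $W$ is open, hence locally path-connected. It contains~$Z$ and has cost at most $\cost(Z)+2\eta$.

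For $x \in X$, let $N$ be the union of all such sets~$P$ containing~$x$. The value $W(x)$ is the union of the sets~$Q$ that meet the connected set $Z(N)$, and these sets cover $Z(N)$. So $W(x)$ is connected, and the projection $p: W \to X$ is an open surjection with connected fibers.

It follows that $p^{-1}(C)$ is connected for each connected open set~$C$: a partition of $p^{-1}(C)$ into two open sets would respect the fibers, and would descend to such a partition of~$C$. Thus $p$ induces an isomorphism $\CC(W,fp) \cong \CC(X)$. In the same way the other projection~$q$ induces $\CC(W,gq) \cong \CC(Y)$. Hence $d_U(X,Y) \le \cost(Z) + 2\eta$.

Conversely, let $W,u,v$ be as in the definition of~$d_U$. An isomorphism of cosheaves is a $0$-interleaving. By Lemmas \ref{lem:pair} and~\ref{lem:chain} there is a coupling of $X$ and $(W,u)$ of cost at most $5\eta$, and another of $(W,v)$ and~$Y$. Their composite is a coupling of $X$ and~$Y$ of cost at most $\|u-v\|_\infty + 10\eta$.
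\end{proof}

In particular $d_U$ satisfies the triangle inequality. We also recover stability, $d_I \le d_U$, for every~$V$. Indeed, if $Z$ is a coupling of cost~$\e$, then $(Z,Z^{-1})$ is an $\e$-pair, with $K(x) = Z^{-1}Z(x)$ and $K(y) = ZZ^{-1}(y)$.

\begin{proof}[Proof of inequality~\eqref{eq:main}]
For any $\eta>0$, Lemma~\ref{lem:pair} provides an $(\e_i+\eta)$-pair between $X_{i-1}$ and~$X_i$. Apply Lemma~\ref{lem:chain} and Proposition~\ref{prop:coupling}, and let $\eta \to 0$.
\end{proof}

\subsection{Sharpness}

For $n=1$ and $V=\R$, the sharpness of~\eqref{eq:main} is due to~\cite{BBF}. For longer chains we need an example in which the excess of $d_U$ over~$d_I$ survives when one graph is translated away from the other.

\begin{prop}\label{prop:comb}
Let $c \ge 1$ and $0<\eta<1$. There are connected $\R$-graphs $(X,f)$ and $(Y,g)$ such that
\[
d_I\big((X,f),(Y,g+1)\big) \le 1
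\quad\text{and}\quad
d_U\big((X,f),(Y,g+c)\big) \ge c+4-\eta .
\]
\end{prop}

\begin{proof}
We refer to function values as heights. Put $\lambda = 4-\eta$ and $M = 2c+8$, and choose an integer~$N$ with $H := N\eta \ge 2c+4$.

\medskip
{\it Step 1: A comb and its double.}
The tree $(Y,g)$ has a vertical \emph{spine} over $[0,H]$, with vertices $y_j$ at heights $j\eta$ for $0 \le j \le N$. From each~$y_j$ a \emph{tooth} $Y_j$ descends to a tip at height $-(j+1)M$. We exclude $y_j$ from~$Y_j$, so that $Y_j$ is a component of $Y \setminus \{y_j\}$. Let $P_j$ be the part of $Y_j$ at heights at most $j\eta-\lambda$, and let
\[
P = \{y_N\} \cup P_0 \cup \dots \cup P_N .
\]
The graph $X$ consists of two copies $Y',Y''$ of~$Y$ glued along~$P$. Let $r: X \to Y$ be the folding map, let $\iota: Y \to X$ be the inclusion of~$Y'$, and put $f = gr$.

\medskip
{\it Step 2: The interleaving.}
We claim that each point $y \in Y$, of height~$a$ say, can be joined to~$P$ by a path with heights in $[a-2,a+2]$.

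If $y \in Y_j$ and $a \le j\eta-\lambda+2$, then either $y \in P_j$ or we can descend to~$P_j$. Otherwise $y$ lies on the spine or less than~$2$ below the top of its tooth, so we can climb to the point of the spine at height $\min(a+2,H)$. If that point is $y_N$ we are done. If not, go back to the vertex $y_i$ with $a+2-\eta < i\eta \le a+2$ and descend its tooth. We reach $P_i$ at height $i\eta - \lambda > a-2$. This proves the claim.

The preimage under~$r$ of such a path is connected. So each $x \in X$ lies with $\iota r(x)$ in a connected set on which $|f-f(x)| \le 2$. Also $r\iota$ is the identity. Therefore $(r,\iota)$ is a $1$-pair between $(X,f)$ and $(Y,g+1)$.

\medskip
{\it Step 3: Couplings confine each $P_j$ to a tooth.}
Suppose that $Z$ is a coupling of $(X,f)$ and $(Y,g+c)$ of cost less than $c+\lambda$. Then for all $(x,y) \in Z$,
\begin{equation}\label{eq:heights}
g(y) < f(x)+\lambda \qquad\text{and}\qquad f(x) < g(y)+2c+\lambda .
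\end{equation}
Regard $P_j$ as a connected subset of~$X$. By the first inequality, $g< j\eta$ on the connected set $Z(P_j)$, which therefore avoids $y_i$ for all $i \ge j$. The tip of $P_j$ is related to a point with $g< -jM$, and such a point lies on a tooth $Y_i$ with $i \ge j$. Consequently
\[
Z(P_j) \subseteq Y_{\sigma(j)} \quad\text{for some } \sigma(j) \ge j .
\]
By the second inequality, the tip of $Y_0$ is related to a point of~$X$ with $f<-4$. That point lies in some~$P_j$. Then $\sigma(j)=0$, so $j=0$. Thus $\sigma(0)=0$, while $\sigma(1) \ge 1$.

\medskip
{\it Step 4: Contradiction.}
Each of $Y',Y''$ is connected and contains $P_0$ and~$P_1$. So each of $Z(Y')$, $Z(Y'')$ is connected and meets both $Y_0$ and another tooth, and hence contains~$y_0$. The connected set $Z^{-1}(y_0)$ therefore meets both of the closed sets $Y'$ and~$Y''$, which cover~$X$. It must meet $Y' \cap Y'' = P$. By Step~3 it avoids every~$P_j$, so $(y_N,y_0) \in Z$. Now \eqref{eq:heights} gives $H < 2c+\lambda$, contrary to the choice of~$H$.

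Every coupling thus has cost at least $c+\lambda$, and Proposition~\ref{prop:coupling} finishes the proof.
\end{proof}

\begin{proof}[Proof of the sharpness assertion in Theorem~\ref{thm:main}]
There is nothing to prove if all the $\e_i$ vanish. Otherwise, rescale so that $\max \e_i = \e_m = 1$. Put $s_i = \e_1+\dots+\e_i$, with $s_0=0$, and apply Proposition~\ref{prop:comb} with $c = s_n$. Define
\[
X_i = (X,f+s_i) \quad\text{for } i<m, \qquad X_i = (Y,g+s_i) \quad\text{for } i \ge m .
\]
Then $d_I(X_{i-1},X_i) \le \e_i$ for all~$i$: step~$m$ is a translate of the pair in the proposition, and every other step is a translation by~$\e_i$. On the other hand $d_U(X_0,X_n) \ge s_n+4-\eta$, where $\eta$ is arbitrarily small.

For general~$V$, embed $\R$ isometrically in~$V$. This changes neither the $\e$-pairs nor the costs of couplings, so it changes neither distance.
\end{proof}

\section{Attaining the infimum}\label{sec:attain}

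\subsection{Compact Reeb spaces}

The nonempty closed subsets of a compact Hausdorff space form a compact Hausdorff space in the \emph{Vietoris topology}~\cite{Michael}. This topology is generated by the conditions `meets a given open set' and `misses a given closed set'.

\begin{lemma}\label{lem:closed}
Let $X,Y$ be nonempty compact Hausdorff spaces and let $Z \subseteq X \times Y$ be closed.
\begin{itemize}
\item[(i)] If every value $Z(x)$ is connected, then $Z$ is connective.
\item[(ii)] If $X$ is locally connected and $Z$ is a Vietoris limit of closures of connective relations, then $Z$ is connective.
\end{itemize}
\end{lemma}

\begin{proof}
The projection $X \times Y \to X$ is a closed map. Hence $\{x \mid Z(x) \subseteq A\}$ is open for every open $A \subseteq Y$.

(i) Let $C$ be connected, and let $A,A'$ be open sets that cover $Z(C)$ and have no common point in it. For $x \in C$, the value $Z(x)$ lies in exactly one of them. This partitions $C$ into two relatively open sets, one of which must be empty.

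(ii) Meeting $\{x\} \times Y$ is a closed condition, so $Z(x)$ is nonempty. If it is disconnected, cover it by disjoint open sets $A,A'$ that both meet it. Choose a closed connected neighborhood $N$ of~$x$ with $Z(N) \subseteq A \cup A'$. Then $Z$ misses the closed set $N \times (Y \setminus (A \cup A'))$, and meets the open sets $(\operatorname{int} N) \times A$ and $(\operatorname{int} N) \times A'$. These are open conditions. So they hold for the closure of some connective relation~$\Phi$, and therefore for $\Phi$ itself. But then $\Phi(N)$ is disconnected, a contradiction. Now apply~(i).
\end{proof}

\begin{prop}\label{prop:attain}
If $X,Y$ are compact Reeb spaces with $d_U(X,Y)<\infty$, then they have a closed coupling of cost $d_U(X,Y)$.
\end{prop}

\begin{proof}
Take couplings whose costs tend to $d_U(X,Y)$, and let $Z$ be a Vietoris cluster point of their closures. By Lemma~\ref{lem:closed}(ii), both $Z$ and $Z^{-1}$ are connective. Having cost at most a given number is a closed condition, so $\cost(Z) \le d_U(X,Y)$. Equality holds by Proposition~\ref{prop:coupling}.
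\end{proof}

\begin{obs}\label{obs:monotone}
Let $(X,f)$ be a compact Reeb space, let $W$ be compact Hausdorff, and let $p: W \to X$ be a continuous surjection with connected fibers. Then $(X,f)$ is the Reeb space of~$fp$. Indeed, $p$ is a quotient map, and its fibers are the components of the fibers of~$fp$ because $f$ has totally disconnected fibers. This applies to both projections of a closed coupling.
\end{obs}

\subsection{$\R$-graphs}

\begin{prop}\label{prop:graph}
Let $(X,f)$ and $(Y,g)$ be $\R$-graphs with $c = d_U(X,Y)<\infty$. Then they are the Reeb graphs of PL functions $u,v$ on a compact polyhedron, with $\|u-v\|_\infty = c$.
\end{prop}

\begin{proof}
If $c=0$ the graphs are isomorphic, so assume $c>0$. Let $Z$ be a closed coupling of cost~$c$. Let $S$ be the set of heights of the vertices of both graphs, and put $\Lambda = S + c\mathbb{Z}$. Subdivide both graphs at all points with height in~$\Lambda$, and parametrize the edges by height. A \emph{cell} is a vertex or an open edge; each open edge lies over a component of $\R \setminus \Lambda$. Define the compact polyhedron
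\[
W = \{ (x,y) \mid |f(x)-g(y)| \le c \} \;\cap\; \bigcup \{ \bar\sigma \times \bar\tau \mid \sigma,\tau \text{ cells},\ (\sigma \times \tau) \cap Z \ne \emptyset \}.
\]
It contains~$Z$ and has cost~$c$. By Observation~\ref{obs:monotone} and symmetry, it is enough to show that each value $W(x)$ is connected. The functions $u,v$ are then $f,g$ composed with the projections.

For a cell $\sigma$ of~$X$, let $N_\sigma$ be the union of the cells of~$Y$ that meet $Z(\sigma)$. This set is connected because $Z(\sigma)$ is. The value $W(x)$ is the union of the sets
\[
N_\sigma(x) = \overline{N_\sigma} \cap g^{-1}[f(x)-c,f(x)+c]
\]
over the cells with $x \in \bar\sigma$. Each of these meets the connected set $Z(x) \subseteq W(x)$. To see this, take $x_k \to x$ in~$\sigma$ and a cluster point of a sequence $y_k \in Z(x_k)$. It remains to show that $N_\sigma(x)$ is connected.

If $\sigma$ is a vertex, then $f(x) \pm c \in \Lambda$, so $N_\sigma(x) = \overline{N_\sigma}$.

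If $\sigma$ is an edge over $(a,b)$, then $N_\sigma \subseteq g^{-1}(a-c,b+c)$. The intervals $(a-c,b-c)$ and $(a+c,b+c)$ are components of $\R\setminus\Lambda$. So the points of $N_\sigma$ above height $f(x)+c$ lie on open edges over $(a+c,b+c)$, whose upper endpoints are not in~$N_\sigma$. Push these points down their edges to height $f(x)+c$. Similarly, push the points below height $f(x)-c$ up to that height, and fix all other points. This is a continuous map from $N_\sigma$ onto a dense subset of $N_\sigma(x)$, which is therefore connected.
\end{proof}

\section{Paths}\label{sec:paths}

\subsection{The length metric}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Stability gives $\len_I \le \len_U$. For the reverse inequality, let $s<t$ and $\eta>0$. By uniform continuity we can subdivide $[s,t]$ so that successive spaces on the path are at interleaving distance at most~$\eta$. Theorem~\ref{thm:main} gives
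\[
d_U(\gamma_s,\gamma_t) \le \len_I(\gamma|_{[s,t]}) + 4\eta .
\]
Let $\eta \to 0$ and sum over a partition of $[0,1]$ to obtain $\len_U(\gamma) \le \len_I(\gamma)$. In particular $d_U \le \hat d_I$.

Given $W,u,v$ as in the definition of $d_U(X,Y)$, with $\|u-v\|_\infty$ finite, put $\gamma_t = (W,(1-t)u+tv)$. By stability this is a path of length at most $\|u-v\|_\infty$. Its endpoints have the Reeb cosheaves of $X$ and~$Y$, so we may replace them by $X$ and~$Y$. Hence $\hat d_I \le d_U$.

For $\R$-graphs, take $u,v$ from Proposition~\ref{prop:graph} and let $\gamma_t$ be the Reeb graph of the PL function $(1-t)u+tv$. This is a path of $\R$-graphs of length exactly $d_U(X,Y)$.
\end{proof}

\subsection{Lifting a path}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Assume~(ii), and let $p_t: W \to X_t$ be the quotient maps. The image of $(p_s,p_t): W \to X_s \times X_t$ is a closed relation of cost at most $|s-t|$. Its values in both directions are continuous images of connected fibers, so it is a coupling by Lemma~\ref{lem:closed}(i). Hence $d_I(X_s,X_t) \le d_U(X_s,X_t) \le |s-t|$.

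Assume~(i). Theorem~\ref{thm:length} gives $d_U(X_s,X_t) \le |s-t|$. Let $\Pi = \prod_{t \in J} X_t$, a compact Hausdorff space. We look for a nonempty closed subset $W \subseteq \Pi$ satisfying all of the following conditions:
\begin{itemize}
\item[(a$_t$)] the projection $p_t: W \to X_t$ is surjective with connected fibers;
\item[(b$_{s,t}$)] $|f_s(w_s)-f_t(w_t)| \le |s-t|$ for every $w \in W$.
\end{itemize}
The maps $u_t = f_t p_t$ will then have the required properties, by Observation~\ref{obs:monotone}.

Each condition (b$_{s,t}$) is closed in the Vietoris topology. By Lemma~\ref{lem:closed}(i), condition (a$_t$) says that the closed relation $\{(w_t,w) \mid w \in W\}$ from $X_t$ to~$\Pi$ is connective. This relation depends continuously on~$W$, so (a$_t$) is closed by Lemma~\ref{lem:closed}(ii). By compactness it suffices to satisfy the conditions involving finitely many indices $t_0<\dots<t_n$.

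Proposition~\ref{prop:attain} provides closed couplings $Z_i$ of $X_{t_{i-1}}$ and~$X_{t_i}$, of cost at most $t_i-t_{i-1}$. Let $W$ be the set of $w \in \Pi$ such that $(w_{t_{i-1}},w_{t_i}) \in Z_i$ for all~$i$, with every other coordinate fixed at a chosen basepoint. The conditions (b$_{t_i,t_j}$) follow from the triangle inequality.

The points of~$W$ over a given point of $X_{t_j}$ are obtained by appending one coordinate at a time, on the left or on the right. Each such step is a closed relation between compact Hausdorff spaces, and its values are copies of values of some $Z_i$ or~$Z_i^{-1}$. By Lemma~\ref{lem:closed}(i) each step is connective, so the composite is connective. This gives~(a$_{t_j}$).
\end{proof}

\subsection{The bottleneck distance}\label{sec:bottleneck}

The extended persistence diagram of an $\R$-graph has four parts, $\Ord_0$, $\Ext_0$, $\Ext_1$ and $\Rel_1$; see~\cite{CO17}. The distance $d_B$ is the least cost of a partial matching that respects these parts. A matched pair costs its $\ell^\infty$-distance, and an unmatched point costs its $\ell^\infty$-distance to the diagonal. We require the points of $\Ext_0$ to be matched. They record the minimum and maximum of each component, and without this requirement a one-point graph could move at no cost.

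We use two published results about PL functions $u,v$ on a compact polyhedron.
\begin{itemize}
\item Their extended diagrams admit a partial matching of cost at most $\|u-v\|_\infty$ that respects type and degree~\cite{CEH}.
\item The diagram of the Reeb graph of~$u$ consists of $\Ord_0(u)$, $\Ext_0(u)$, $\Rel_1(u)$ and the points of $\Ext_1(u)$ strictly below the diagonal~\cite[\S2]{CO18}.
\end{itemize}
If a point below the diagonal is matched to one on or above it, then it lies within $\|u-v\|_\infty$ of the diagonal and can be left unmatched. The points of $\Ext_0$ can be matched component by component. Together with Proposition~\ref{prop:graph}, this gives
\begin{equation}\label{eq:Bstable}
d_B \le d_U .
\end{equation}

\begin{lemma}\label{lem:pieces}
The metric space of isomorphism classes of connected $\R$-graphs, with the distance~$d_U$, is a countable union of compact subsets on each of which $d_B=d_U$.
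\end{lemma}

\begin{proof}
Call $a \in \R$ \emph{essential} for $(X,f)$ if some vertex at height~$a$ fails to have exactly one edge below it and exactly one edge above it. Equivalently, for small $\delta>0$, one of the groups
\[
H_*(\{f \le a\},\{f \le a-\delta\}), \qquad H_*(\{f \ge a\},\{f \ge a+\delta\})
\]
is nonzero. By the long exact sequences, these are exactly the values at which the extended persistence module changes. So the essential values are exactly the coordinates of the points of the diagram. Outside $\Ext_0$, the two coordinates of a point are different. For $\Ord_0$ and $\Rel_1$ this holds by definition, and for $\Ext_1$ it holds because no cycle lies in a levelset.

An $\R$-graph is determined by its essential values $a_0<\dots<a_m$ together with its \emph{type}: the finite sets of points over the~$a_i$, the finite sets of arcs between consecutive levels, and the attaching maps. There are countably many types up to isomorphism. Fix a type, and rational numbers $\rho>0$ and $q_0,\dots,q_m$ with $q_{i+1}-q_i \ge 6\rho$. Let $\mathcal{A}$ be the set of graphs of this type with $|a_i-q_i| \le \rho$ for all~$i$. These countably many sets cover the space.

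Take $X,X' \in \mathcal{A}$, and let $\Delta = \max_i |a_i-a_i'| \le 2\rho$. The homeomorphism between them that is affine in height on each arc is a coupling of cost~$\Delta$. So $d_U(X,X') \le \Delta$. In particular $\mathcal{A}$ is a continuous image of a cube, and is compact.

Choose $i$ with $|a_i-a_i'|=\Delta$, and a point of the diagram of~$X$ having $a_i$ as a coordinate. If a matching leaves this point unmatched, then its other coordinate is some $a_j$ with $j\neq i$, so it costs at least $2\rho \ge \Delta$. If the point is matched, it costs at least $\min_j |a_i-a_j'| = \Delta$. Thus $d_B(X,X') \ge \Delta$, and \eqref{eq:Bstable} completes the proof.
\end{proof}

A path may pass through infinitely many of these subsets, in a complicated order. We handle this by a standard measure-theoretic argument.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We have $d_I \le d_{FD} \le d_{FC} \le d_U$ by~\cite{BMW,BBF}, so for these four distances the lengths agree by Theorem~\ref{thm:length}. By~\eqref{eq:Bstable}, $\len_B \le \len_U$. For the reverse inequality it suffices to prove
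\[
d_U(\gamma_0,\gamma_1) \le \len_B(\gamma)
\]
for every path, since we can then apply this to the pieces of a partition. We may assume that $\len_B(\gamma)$ is finite.

Put $h(t) = d_U(\gamma_0,\gamma_t)$ and $\ell(t) = \len_B(\gamma|_{[0,t]})$. The path is continuous for~$d_U$ by Theorem~\ref{thm:main}, hence also for~$d_B$. So $h$ is continuous, and $\ell$ is continuous and nondecreasing.

Enumerate the compact sets of Lemma~\ref{lem:pieces} as $\mathcal{A}_1,\mathcal{A}_2,\dots$. Let $T_k$ be the set of times~$t$ for which $k$ is the least index with $\gamma_t \in \mathcal{A}_k$. The sets $T_k$ partition $[0,1]$, and each is $\sigma$-compact, being a difference of two closed sets. For $s,t \in T_k$ we have
\[
|h(s)-h(t)| \le d_U(\gamma_s,\gamma_t) = d_B(\gamma_s,\gamma_t) \le |\ell(s)-\ell(t)| .
\]
Thus $h(T_k)$ is a 1-Lipschitz image of $\ell(T_k)$, and both sets are $\sigma$-compact. The sets $\ell(T_k)$ overlap in at most countably many points, because a monotone function takes only countably many values more than once. The image of $h$ contains $[0,h(1)]$. Writing $\operatorname{Leb}$ for Lebesgue measure, we conclude that
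\[
h(1) \le \sum_k \operatorname{Leb}(h(T_k)) \le \sum_k \operatorname{Leb}(\ell(T_k)) \le \ell(1).
\]
This is the required inequality. The equality of the length metrics with~$d_U$ now follows from Theorem~\ref{thm:length}.
\end{proof}

\section{Discussion}

\paragraph{Interpolation.}
The distance $d_I$ asks only for a pair of natural transformations, whereas $d_U$ asks for a common domain. Theorem~\ref{thm:length} shows that the gap between them is exactly the failure of interpolation. Two Reeb graphs at interleaving distance~$\e$ are joined by a path of length~$\e$ if and only if they are the Reeb graphs of two PL functions at uniform distance~$\e$.

\paragraph{Computation.}
The bottleneck distance can be computed in polynomial time, although it does not separate Reeb graphs. By Theorem~\ref{thm:all} it still measures the length of any given path correctly, and every such length is an upper bound for~$d_U$ between the endpoints. Our results do not give an efficient way to find a short path.

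\paragraph{Hypotheses.}
Inequality~\eqref{eq:main} and the equality $\hat d_I=d_U$ need no assumptions on the spaces. Theorem~\ref{thm:lift} uses compactness and local connectedness to pass to a limit, and we do not claim that the resulting domain~$W$ is locally connected. Theorem~\ref{thm:all} is proved only for finite graphs, since Lemma~\ref{lem:pieces} depends on there being countably many types. We do not know whether the assertion about~$d_B$ extends to the Reeb spaces of arbitrary continuous real functions on compact polyhedra.

\begin{thebibliography}{99}

\bibitem{AN} M.~Ali and T.~Needham. Intrinsic interleaving distance on the space of rectangle-decomposable persistence modules. arXiv:2612.04235, 2026.

\bibitem{BBF} U.~Bauer, H.~B. Bjerkevik and B.~Fluhr. Tight quasi-universality of Reeb graph distances. arXiv:2112.00720. An earlier version appeared in \emph{Proc.\ SoCG}, 2022.

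\bibitem{BGW} U.~Bauer, X.~Ge and Y.~Wang. Measuring distance between Reeb graphs. \emph{Proc.\ SoCG}, 2014. arXiv:1307.2839.

\bibitem{BLM} U.~Bauer, C.~Landi and F.~M\'emoli. The Reeb graph edit distance is universal. \emph{Proc.\ SoCG}, 2020. arXiv:1801.01866.

\bibitem{BMW} U.~Bauer, E.~Munch and Y.~Wang. Strong equivalence of the interleaving and functional distortion metrics for Reeb graphs. \emph{Proc.\ SoCG}, 2015. arXiv:1412.6646.

\bibitem{BG} D.~Beers and G.~Grindstaff. Intrinsic bottleneck distance for merge trees. arXiv:2509.02755, 2025.

\bibitem{CO17} M.~Carri\`ere and S.~Oudot. Local equivalence and intrinsic metrics between Reeb graphs. \emph{Proc.\ SoCG}, 2017. arXiv:1703.02901.

\bibitem{CO18} M.~Carri\`ere and S.~Oudot. Structure and stability of the one-dimensional Mapper. \emph{Found.\ Comput.\ Math.} 18, 2018. arXiv:1511.05823.

\bibitem{CEH} D.~Cohen-Steiner, H.~Edelsbrunner and J.~Harer. Extending persistence using Poincar\'e and Lefschetz duality. \emph{Found.\ Comput.\ Math.} 9, 2009.

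\bibitem{dSMP} V.~de~Silva, E.~Munch and A.~Patel. Categorified Reeb graphs. \emph{Discrete Comput.\ Geom.} 55, 2016. arXiv:1501.04147.

\bibitem{GMOTWW} E.~Gasparovic, E.~Munch, S.~Oudot, K.~Turner, B.~Wang and Y.~Wang. Intrinsic interleaving distance for merge trees. arXiv:1908.00063.

\bibitem{Lesnick} M.~Lesnick. The theory of the interleaving distance on multidimensional persistence modules. \emph{Found.\ Comput.\ Math.} 15, 2015.

\bibitem{Michael} E.~Michael. Topologies on spaces of subsets. \emph{Trans.\ Amer.\ Math.\ Soc.} 71, 1951.

\bibitem{MW} E.~Munch and B.~Wang. Convergence between categorical representations of Reeb space and Mapper. \emph{Proc.\ SoCG}, 2016. arXiv:1512.04108.

\bibitem{Whyburn} G.~T. Whyburn. \emph{Analytic Topology}. American Mathematical Society, 1942.

\end{thebibliography}

\end{document}
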